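\documentclass[11pt]{article}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf\textsc{Where and when self-similar\\ growth-fragmentations explode}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
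\maketitle

\begin{abstract}
Bertoin and Stephenson proved, under a technical condition, that a self-similar growth-fragmentation whose cumulant is positive on $[0,\infty)$ explodes locally: each interval contains infinitely many particles at some random time. We determine all the times and all the sizes at which this happens. Local explosion occurs if and only if the cumulant is positive on the whole real line. There is then a random time $T$ before which the system is locally finite, and after which particles accumulate at every size, or at every size behind an explicit front if the index is negative and growth has bounded speed. We also find the accumulation points at time $T$ itself. Apart from this last result, we treat general self-similar branching systems, with jumps of both signs and non-conservative multiple births.
\end{abstract}

\medskip
\noindent\emph{\textbf{Keywords:} Growth-fragmentation, self-similar Markov tree, branching L\'evy process, explosion}

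\medskip
\noindent\emph{\textbf{AMS subject classifications:}} 60G18, 60G51, 60J25, 60J80

\section{Introduction}

A growth-fragmentation models a population of cells whose sizes fluctuate and which divide from time to time, independently of one another. It is self-similar with index $\alpha$ when a cell of size $x$ evolves $x^\alpha$ times faster than a cell of size $1$. For $\alpha\neq0$, the speed is unbounded near one of the ends of $(0,\infty)$. Cells close to that end can multiply very quickly and send their descendants back, so that a compact subset of $(0,\infty)$ may contain infinitely many cells at one time. This is called \emph{local explosion}.

The phenomenon is governed by a convex function $\kappa$, the cumulant. Bertoin \cite{B} showed that it does not occur if $\kappa(q)\leq0$ for some $q>0$. Bertoin and Watson \cite{BW} gave a first example in which it does. Bertoin and Stephenson \cite{BS} then proved the following. Suppose that $\kappa>0$ on $[0,\infty)$, and that $\kappa(0^+)=\infty$ or $\dot\kappa(0^+)<0$. Then for every open interval, almost surely on survival, there is some random time at which the interval contains infinitely many cells.

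The model has since been absorbed into the theory of self-similar Markov trees of Bertoin, Curien and Riera \cite{BCR}, which allows positive jumps and arbitrary offspring. That work treats the case where $\kappa$ takes negative values. Curien, Hu and Qian \cite{CHQ} treat the critical case $\min\kappa=0$, and refer to \cite{BS} for positive cumulants. Escobedo \cite{E} studied the corresponding loss of solutions for an explicit growth-fragmentation equation. The first time at which a branching system produces infinitely many individuals has also been much studied, see for instance \cite{DPTW,K}.

The theorem of \cite{BS} does not say when local explosion starts, whether it lasts, which sizes it affects at a given time, or what happens without the condition at $0^+$. We answer these questions by computing the set of accumulation points of the population, simultaneously for all times. For growth-fragmentations the answer is complete. For the general systems of \cite{BCR}, we obtain the exact criterion for explosion, and the accumulation set at every time but one.

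From \cite{BW,BS} we keep the idea that very fast cells have a chance, bounded from below, of placing a descendant in a given interval during a given time window. In place of the spinal change of measure of \cite{BS}, we use embedded Galton--Watson trees in the manner of Biggins \cite{Big}, a support argument and a zero-one law. The first explosion time requires separate arguments.

Section 2 describes the model and states the two theorems. Section 3 develops the three tools just mentioned. The theorems are proved in Sections 4 and 5.

\section{Preliminaries, notation, and main results}

\subsection{Cell systems}

We follow the construction of \cite{BCR}, with the sign convention of \cite{BS} for the index. Fix $\alpha\neq0$. Consider a Poisson measure with atoms $(r,y,y_1,y_2,\ldots)$, where $r\geq0$ and $y,y_i\in[-\infty,\infty)$, and with intensity $\dd r\otimes\bL$. We require $\int(1\wedge y^2)\,\dd\bL<\infty$. Let $\xi$ be a L\'evy process built from a drift, an independent Brownian part and the jumps $y$. A jump $y=-\infty$ kills $\xi$.

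The system is first constructed in \emph{homogeneous time}. It starts from one cell, whose size at time $r$ is $\e^{\xi(r)}$ until $\xi$ is killed. At each atom, up to and including the killing time, the cell gives birth to cells of sizes $\e^{\xi(r-)+y_i}$, one for each $i$ with $y_i>-\infty$. Each new cell behaves in the same way, independently, with all sizes multiplied by its initial size. The system \emph{survives} if there are living cells at all homogeneous times. In the language of \cite{BS}, this means that it does not die suddenly.

A \emph{point} is a pair consisting of a cell and a homogeneous time $r$ at which that cell is alive. Let $(\chi(s),s\leq r)$ be the sizes along its ancestral line. The \emph{size}, \emph{time scale} and \emph{date} of the point are
\[
\chi(r),\qquad w=\chi(r)^{-\alpha},\qquad \int_0^r\chi(s)^{-\alpha}\,\dd s .
\]
The self-similar process $\X(t)$ is the multiset of the sizes of the points with date $t$. Each cell contributes at most one element to it.

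The \emph{descent} of a point consists of the rest of the life of its cell, together with all cells stemming from the later births of that cell. We write $\pr_{s,x}$ for the law of the system started at date $s$ from size $x$. It is obtained from $\pr=\pr_{0,1}$ by multiplying sizes by $x$ and mapping dates by $t\mapsto s+x^{-\alpha}t$. The branching property says that, given the past, the descents of the points with a given homogeneous time are independent and have the corresponding laws $\pr_{s,x}$.

\subsection{Cumulant and extremal speeds}

For every \emph{real} $q$, set $\Psi(q)=\log\E[\e^{q\xi(1)};\,\xi\text{ is alive at time }1]$ and
\[
\kappa(q)=\Psi(q)+\int\sum_{i:\,y_i>-\infty}\e^{qy_i}\,\dd\bL\ \in(-\infty,\infty].
\]
Our only standing assumption is that $\kappa(\gamma)<\infty$ for some $\gamma>0$, which we fix.

We use the many-to-one formula (see \cite{BM}). There is an unkilled L\'evy process $\eta$, with $\log\E[\e^{q\eta(1)}]=\kappa(\gamma+q)-\kappa(\gamma)$ for $q\in\R$, such that for measurable $F\geq0$,
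\begin{equation}\label{mto}
\E\Big[\sum_{\text{cells alive at }r}F(\log\chi(s),s\leq r)\Big]
=\e^{r\kappa(\gamma)}\,\E\big[\e^{-\gamma\eta(r)}F(\eta(s),s\leq r)\big].
\end{equation}
Indeed, apply the compensation formula at each passage from a mother to a daughter. This gives \eqref{mto} with $\eta$ the sum of the $\gamma$-Esscher transform of $\xi$ and of an independent compound Poisson process with jump measure $\e^{\gamma z}\sum_i\bL(y_i\in\dd z)$. In particular, $\E[\sum\chi(r)^q]=\e^{r\kappa(q)}$ for all real $q$.

Let $\zeta=-\alpha\eta$, which describes the logarithm of the time scale, and put
\[
v_\pm=\lim_{q\to+\infty}\frac{\kappa(\mp\alpha q)}{q}\ \in(-\infty,\infty].
\]
Then $rv_\pm$ is the essential supremum of $\pm\zeta(r)$. Thus $v_+<\infty$ exactly when $\zeta$ has bounded variation and no positive jumps, and $v_+$ is then its drift; the same holds for $v_-$ and $-\zeta$ (see \cite[Section 24]{Sato}). Apply \eqref{mto} at rational times, and write $w(t)$ for the time scale at date $t$. We see that almost surely, along every ancestral line,
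\begin{equation}\label{speed}
w(t)-v_+t\ \text{ is non-increasing if }v_+<\infty,\qquad
w(t)+v_-t\ \text{ is non-decreasing if }v_-<\infty.
\end{equation}
In the same way, all sizes belong to the closed subgroup $G$ of $(0,\infty)$ generated by the supports of the variables $\e^{\eta(r)}$. We have $G=(0,\infty)$ unless $\eta$ is a compound Poisson process living on a lattice.

\begin{lemma}\label{finite}
Almost surely, for all $r,a>0$, only finitely many cells exceed size $a$ by homogeneous time $r$. Consequently, for all $t,c>0$ and every compact $K\subset(0,\infty)$, only finitely many cells contain a point with size in $K$, date at most $t$, and time scale at least $c$ along its whole ancestral line.
\end{lemma}

\begin{proof}
By the compensation formula, the $\gamma$-th powers of the initial sizes of the cells born by time $r$ have expected sum
\[
1+(\kappa(\gamma)-\Psi(\gamma))\int_0^r\e^{s\kappa(\gamma)}\dd s<\infty.
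\]
Doob's $L^2$ inequality for $\exp(\gamma\xi(s)/2-s\Psi(\gamma/2))$ gives $\E[\sup_{s\leq r}\e^{\gamma\xi(s)}]<\infty$. The first claim follows. The points in the second claim have homogeneous time at most $t/c$.
\end{proof}

\subsection{Main results}

Let $\A(t)$ be the set of $x\in(0,\infty)$ such that every neighbourhood of $x$ contains infinitely many elements of $\X(t)$, counted with multiplicity. Local explosion at time $t$ means that $\A(t)\neq\emptyset$. Define
\[
T=\inf\big\{t\geq0:\ \text{the points with date at most $t$ have arbitrarily small time scales}\big\}.
\]
This is the time at which the population reaches $0$ if $\alpha<0$, and $\infty$ if $\alpha>0$. The relevant hypothesis is
\begin{equation}\tag{$\mathbf{H}$}\label{hyp}
\kappa(q)>0\ \text{ for all }q\in\R,\qquad v_+>0,\qquad v_->0 .
\end{equation}
The last two conditions only say that sizes can both increase and decrease.

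\begin{theo}\label{th1}
{\rm (i)} If \eqref{hyp} fails, then almost surely $\A(t)=\emptyset$ for all $t\geq0$.

\noindent{\rm (ii)} Assume \eqref{hyp}. Survival has positive probability and coincides almost surely with $\{T<\infty\}$. The essential infimum of $T$ is $1/v_-$. Almost surely, simultaneously for all $t\neq T$,
\[
\A(t)=\begin{cases}\emptyset&\text{if }t<T,\\[2pt]
\{x\in G:\ x^{-\alpha}\leq v_+(t-T)\}&\text{if }t>T.\end{cases}
\]
\end{theo}

The \emph{growth-fragmentations} of \cite{BS} are the following special case, with $\gamma=2$. The L\'evy measure of $\xi$ is a sum $\Lambda=\Lambda_1+\Lambda_2$ of measures on $(-\infty,0)$, with $\Lambda_1\neq0$. A jump $y$ coming from $\Lambda_1$ creates one cell, of relative size $1-\e^y$, and there are no other births. Thus
\begin{align*}
\Psi(q)&=-k+\tfrac12\sigma^2q^2+bq+\int\big(\e^{qy}-1+q(1-\e^y)\big)\Lambda(\dd y),\\
\kappa(q)&=\Psi(q)+\int(1-\e^y)^q\Lambda_1(\dd y).
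\end{align*}
Let $d=\lim_{q\to+\infty}\Psi(q)/q$. This is the drift of $\xi$ if $\xi$ has bounded variation, and $+\infty$ otherwise.

\begin{theo}\label{th2}
A growth-fragmentation with index $\alpha\neq0$ explodes locally with positive probability if and only if $\kappa(q)>0$ for all $q\in\R$. In that case $d>0$, and the following holds almost surely on survival.

\noindent{\rm (i)} $T$ is finite, and $T=0$ if and only if $\alpha<0$ and $\Lambda_1$ is infinite.

\noindent{\rm (ii)} $\A(t)=\emptyset$ for all $t<T$, and for all $t>T$,
\[
\A(t)=\begin{cases}\big(0,\ (|\alpha|d\,(t-T))^{1/|\alpha|}\big]&\text{if $\alpha<0$ and $d<\infty$},\\[2pt]
(0,\infty)&\text{otherwise}.\end{cases}
\]

\noindent{\rm (iii)} $\A(T)=(0,\infty)$ if $\alpha>0$ and $\Lambda_1$ is infinite. In all other cases $\A(T)=\emptyset$.
\end{theo}

For instance, if $\alpha<0$, $d=\infty$ and $\Lambda_1$ is infinite, then almost surely every open interval contains infinitely many cells at every positive time.

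\begin{rem}
By convexity, the hypotheses of \cite{BS} imply $\kappa>0$ on $\R$, so Theorem \ref{th2} contains the main theorem of that paper. The condition at $0^+$ in \cite{BS} is not necessary, but it cannot simply be deleted. Take $\sigma=0$, $k=1/2$ and $\Lambda=\Lambda_1=\delta_{-\log2}$, so that $\kappa(q)=dq+2^{1-q}-3/2$. For $d=2$ and for $d=3$, we have $\kappa>0$ on $[0,\infty)$ and $\dot\kappa(0)>0$. For $d=2$, the tangents at $0$ and $-1$ show that $\kappa>0$ on $\R$, so local explosion occurs. For $d=3$ it does not, since $\kappa(-1)<0$.
\end{rem}

\begin{rem}
For growth-fragmentations, $1/v_-$ equals $1/(\alpha d)$ if $\alpha>0$, and $0$ if $\alpha<0$. These are the existence times found in \cite{E} for the equation studied there, in which $d=1$. The proof of Theorem \ref{th2}(iii) uses the specific form of the divisions, and we do not determine $\A(T)$ for general cell systems.
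\end{rem}

\section{Exploration, embedded trees, and returning from the boundary}

\subsection{A zero-one law}

Cut the life of each cell into consecutive \emph{pieces} of homogeneous duration $1$, the last one being shorter if the cell is killed. The children of a piece are the next piece of the same cell and the first pieces of the cells born during it. Pieces are then labelled by a subset of the Ulam tree. They are constructed from i.i.d.\ data, one set for each label, consisting of a Brownian motion and a Poisson measure on the time interval $[0,1]$.

The time scale is bounded away from $0$ on each piece, and the ancestral line of a point meets only finitely many pieces. A piece \emph{visits} a set $F\subset[0,\infty)\times(0,\infty)$ if the pair (date, size) of one of its points lies in $F$.

\begin{lemma}\label{01}
Let $F$ be closed in $[0,\infty)\times(0,\infty)$, and let $B$ be a measurable property of a system such that $\inf_{(s,x)\in F}\pr_{s,x}(B)=p>0$. Almost surely on the event that infinitely many pieces visit $F$, infinitely many pieces contain a point of $F$ whose descent has the property $B$.
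\end{lemma}

\begin{proof}
Enumerate the labels so that parents precede their children. Let $\rho_n$ be the first time at which the $n$-th piece is in $F$, with $\rho_n=\infty$ if this piece does not exist or does not visit $F$. Let $\mathcal H_n$ be generated by the data of the first $n-1$ labels, and by the data of the $n$-th label stopped at $\rho_n$. These sigma-fields increase and generate the whole system.

Let $B_n$ be the event that $\rho_n<\infty$ and the descent of the corresponding point has the property $B$. By right-continuity, that point lies in $F$. Its descent is built from the data of the $n$-th label after $\rho_n$ and from the data of later labels. The strong Markov property therefore gives, for $n\geq m$,
\[
\pr\Big(\bigcup_{j\geq m}B_j\ \Big|\ \mathcal H_n\Big)\geq p\,\mathbf 1_{\{\rho_n<\infty\}}.
\]
By L\'evy's zero-one law, the left side converges almost surely to the indicator of $\bigcup_{j\geq m}B_j$. If $\rho_n<\infty$ infinitely often, this indicator equals $1$ for every $m$.
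\end{proof}

\subsection{Embedded Galton--Watson trees}

\begin{lemma}\label{GW}
Assume \eqref{hyp}. There are constants $p_0>0$ and $C\geq1$ such that, for every $x>0$, each of the following has $\pr_{0,x}$-probability at least $p_0$.

\noindent{\rm (i)} The system survives and $T\leq Cx^{-\alpha}$.

\noindent{\rm (ii)} For a given $\veps\geq x^{-\alpha}$, some point with integer homogeneous time has time scale in $[\veps,C\veps]$ and date at most $C\veps$.
\end{lemma}

\begin{proof}
The function $\kappa$ is positive and lower semicontinuous, and it grows at least linearly at $\pm\infty$. Hence $\kappa(q)\geq c(1+|q|)$ on $\R$ for some $c>0$. For $z=\pm c$, it follows that
\[
\sup_{q\in\R}\big(qz-\kappa(\gamma+q)+\kappa(\gamma)\big)\leq\kappa(\gamma)-\gamma z-c .
\]
Fix $0<\theta<\min(c/2,c/\gamma)$. The lower bound in Cram\'er's theorem on $\R$ holds without moment assumptions \cite[Theorem 2.2.3]{DZ}. It gives
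\[
\liminf_{n\to\infty}\frac1n\log\pr(|\eta(n)-nz|<n\theta)\geq c+\gamma z-\kappa(\gamma).
\]
By \eqref{mto}, the expected number of cells alive at time $n$ with $|\log\chi(n)-nz|<n\theta$ is at least $\exp(n(c-\gamma\theta)+o(n))$.

By monotone convergence, we can therefore fix an integer $n$ and $K<\infty$ with the following property, for each of the two signs. The expected number of points at time $n$ such that $\pm\log w\geq1$, and $|\log w|\leq K$ along the whole ancestral line, is greater than $1$. Iterating this selection, with time scales taken relative to the parent, gives two supercritical Galton--Watson trees. Both survive with probability at least some $p_0>0$. A step starting from time scale $w$ advances the date by at most $n\e^Kw$. Put $C=2n\e^K$.

In the tree with sign $-$, generation $j$ has time scales at most $\e^{-j}x^{-\alpha}$, hence dates at most $Cx^{-\alpha}$. This proves (i). In the tree with sign $+$, take a member with $w\geq\veps$ in the first generation which has one. Its time scale is at most $\e^K\veps$. The time scales of its ancestors in that tree sum to at most $\veps\sum_{j\geq0}\e^{-j}\leq2\veps$. This proves (ii).
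\end{proof}

\subsection{Returning from the boundary}

We next steer a single line in the plane of dates and time scales. Write $(s,w)\to(s',w')$ if for every neighbourhood $O$ of $(s',w')$ there is $r\geq0$ such that
\begin{equation}\label{reach}
\pr\Big(\Big(s+w\int_0^r\e^{\zeta(u)}\dd u,\ w\,\e^{\zeta(r)}\Big)\in O\Big)>0 .
\end{equation}
For open $O$, this probability is lower semicontinuous in $(s,w)$. Hence the relation is transitive, by the Markov property. By \eqref{mto}, \eqref{reach} implies that a system started at date $s$ with time scale $w$ has, with positive probability, a point at homogeneous time $r$ whose date and time scale lie in $O$.

We use a result of Simon \cite{Simon}, see also \cite[Proposition 1.1]{AD}: a real L\'evy process which has unbounded variation, or bounded variation and zero drift, stays in any given neighbourhood of $0$ during any given bounded time interval with positive probability. Call $\delta\in\R$ \emph{admissible} if $\zeta$ has unbounded variation, or if $\zeta$ has bounded variation and drift $\delta$. Let $\Pi$ be the L\'evy measure of $\zeta$. Two moves are available.
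\begin{itemize}
\item \emph{Drift.} If $\delta$ is admissible, $u\geq0$ and $w+\delta u>0$, then $(s,w)\to(s+u,w+\delta u)$. This is Simon's result for $\zeta(r)-\delta r$.
\item \emph{Jump.} If $z$ is in the support of $\Pi$, then $(s,w)\to(s,w\e^z)$. For $z\neq0$, take $r$ small and ask for exactly one jump close to $z$, the rest of the process remaining small.
\end{itemize}

\begin{lemma}\label{steer}
Assume $v_\pm>0$.

\noindent{\rm (i)} Let $t>0$ and $x\in G$ satisfy $w:=x^{-\alpha}<v_+t$. There is $\veps_0>0$ such that $(s,w_0)\to(t,w)$ whenever $0\leq s\leq\veps_0$ and $w_0=x_0^{-\alpha}\leq\veps_0$ with $x_0\in G$.

\noindent{\rm (ii)} For every $\veps>0$, we have $(0,1)\to(s,w)$ for some $s<1/v_-+\veps$ and $w<\veps$.
\end{lemma}

\begin{proof}
(i) Put $t'=t-s$, which is positive for small $\veps_0$. If $\zeta$ has unbounded variation, drift with slope $(w-w_0)/t'$. From now on, suppose that $\zeta$ has bounded variation and drift $\delta$.

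If $\delta=0$, then $\Pi$ charges both half-lines, because $v_\pm>0$. The closed additive semigroup generated by its support is then a group, and this group contains $\log(w/w_0)$. It suffices to wait for a time $t'$ and then to jump.

If $\delta\neq0$, then $v_\pm>0$ provides $z$ in the support of $\Pi$ with $z\delta<0$. Drift for a time $u$, make $n$ jumps of size $z$, and drift for a time $t'-u$. The final time scale is
\[
f(u)=\e^{nz}(w_0+\delta u)+\delta(t'-u).
\]
Suppose $\delta<0$. For small $\veps_0$ we have $u_0:=w_0/|\delta|<t'$, and $f(u_0)<0<w<f(0)$ for large $n$. Thus $f(u)=w$ for some $u\in(0,u_0)$, and the corresponding path stays positive.

Suppose $\delta>0$ and $w<\delta t$. For small $\veps_0$ and large $n$ we have $f(t')<w<f(0)$, so again $f$ takes the value $w$. Finally, if $\delta>0$ and $w\geq\delta t$, then $v_+>\delta$, so the support of $\Pi$ contains some $z'>0$. We first reach $(t,w\e^{-jz'})$ with $j$ large, and then jump $j$ times.

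(ii) If $\Pi$ charges $(-\infty,0)$, use jumps. If $\zeta$ has unbounded variation, drift with a large negative slope. In the remaining case $-v_-$ is admissible, and we drift for a time slightly less than $1/v_-$.
\end{proof}

We say that a cell \emph{stays in $I$ during $J$} if it is alive, with size in $I$, at every date in $J$. For $K$ a compact subset of an open interval $I\subset(0,\infty)$, right-continuity of $\xi$ at $0$ gives
\begin{equation}\label{stay}
\phi_{K,I}(h):=\sup_{x\in K}\pr_{0,x}\big(\text{the initial cell does not stay in $I$ during }[0,h]\big)\underset{h\to0}{\longrightarrow}0 .
\end{equation}

\begin{prop}\label{seed}
Assume \eqref{hyp}. Let $I$ be an open interval and $t>0$, and suppose that $x^{-\alpha}<v_+t$ for some $x\in I\cap G$. There are $h\in(0,t)$ and $\veps,p>0$ such that, for all $x_0\in G$ with $x_0^{-\alpha}\leq\veps$,
\[
\pr_{0,x_0}\big(\text{some cell stays in $I$ during }[t-h,t+h]\big)\geq p .
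\]
\end{prop}

\begin{proof}
Take an open interval $I'\ni x$ with compact closure $K\subset I$. Choose $h<t/3$ so small that $\phi_{K,I}(4h)\leq1/2$ and $x^{-\alpha}<v_+(t-2h)$. Let $\veps_0$ be given by Lemma \ref{steer}(i) for the target $(t-2h,x^{-\alpha})$, and put $\veps=\veps_0/C$. Consider the compact set
\[
Q=\{(s,y):\ 0\leq s\leq C\veps,\ y\in G,\ \veps\leq y^{-\alpha}\leq C\veps\}.
\]
For $(s,y)\in Q$, let $\pi_r(s,y)$ be the $\pr_{s,y}$-probability that some point at homogeneous time $r$ has date in $(t-3h,t-h)$ and size in $I'$. By Lemma \ref{steer}(i), it is positive for some $r$. By scaling and Fatou's lemma, each $\pi_r$ is lower semicontinuous. By compactness, there are $r_1,\ldots,r_l$ and $p_1>0$ such that $\max_i\pi_{r_i}\geq p_1$ on $Q$.

By Lemma \ref{GW}(ii), with probability at least $p_0$ some point with integer homogeneous time lies in $Q$. Apply the branching property at the first such time, and again after the appropriate $r_i$. This gives the claim with $p=p_0p_1/2$.
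\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{When \eqref{hyp} fails}

If $v_+\leq0$ or $v_-\leq0$, sizes are monotone along ancestral lines, by \eqref{speed}. A line ending in a compact set then remains in a fixed compact set, and Lemma \ref{finite} applies. So suppose that $v_\pm>0$ and $\kappa(q)\leq0$ for some $q$.

If $q=0$, the number of living cells in homogeneous time is a critical or subcritical continuous-time Galton--Watson process. Either it dies out after finitely many births, or it is identically $1$ and all points lie on a single line. In both cases $\X(t)$ is finite for all $t$.

If $q\neq0$, then $\sum\chi(r)^q$ is a nonnegative supermartingale. It is almost surely bounded over rational times, so the $q$-th powers of the sizes of all points are almost surely bounded. Fix $\veps>0$ and let $F=[0,\infty)\times\{x:x^q\geq\veps\}$. Since $v_\pm>0$, the essential supremum of $q\eta(r)$ tends to infinity with $r$ (or is infinite). Hence, for every $M$, the probability that some point has size $x$ with $x^q>M$ is bounded from below over all starting points in $F$. If infinitely many pieces visited $F$, Lemma \ref{01} would give such a point for every integer $M$. Thus almost surely only finitely many pieces visit $F$. Letting $\veps\to0$, we see that each compact set of sizes is visited by finitely many cells in total. This proves (i). For $q>0$, related statements appear in \cite{B,BCR,CHQ}.

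\subsection{When \eqref{hyp} holds}

\emph{The time $T$.} Survival and $\{T<\infty\}$ each imply that there are infinitely many pieces. By Lemma \ref{GW}(i), they hold together with probability at least $p_0$ from any starting point. Lemma \ref{01}, with $F$ the whole space, shows that both hold almost surely when there are infinitely many pieces. So the two events coincide almost surely.

By \eqref{speed}, $T\geq1/v_-$. Lemma \ref{steer}(ii), the branching property and Lemma \ref{GW}(i) give $\pr(T\leq1/v_-+(1+C)\veps)>0$ for all $\veps>0$. This identifies the essential infimum.

\medskip
\emph{Upper bound on $\A(t)$.} If $t<T$, the time scales of the points with date at most $t$ are bounded from below, so $\A(t)=\emptyset$ by Lemma \ref{finite}. We always have $\A(t)\subset G$.

Now let $t>T$, $v_+<\infty$ and $x^{-\alpha}>v_+(t-T)$. Choose a compact neighbourhood $K$ of $x$ and $\theta>0$ such that
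\[
c:=\min_{y\in K}y^{-\alpha}-v_+(t-T+\theta)>0 .
\]
Consider a line which is in $K$ at date $t$. By \eqref{speed}, its time scale is at least $c$ at all dates from $T-\theta$ to $t$. At earlier dates, all time scales are bounded from below, by the definition of $T$. Lemma \ref{finite} gives $x\notin\A(t)$.

\medskip
\emph{Lower bound on $\A(t)$.} Let $I,t,h,\veps,p$ be as in Proposition \ref{seed}. For rational $s\geq0$, set
\[
F=\{(s',y):\ s'\geq0,\ |s'-s|\leq h/2,\ y\in G,\ y^{-\alpha}\leq\veps\},\qquad J=[s+t-h/2,\ s+t+h/2].
\]
For $(s',y)\in F$, we have $J\subset[s'+t-h,s'+t+h]$. So under $\pr_{s',y}$, some cell stays in $I$ during $J$ with probability at least $p$.

Work on the event $\{|T-s|<h/4\}$. By the definition of $T$, there are points with dates within $h/4$ of $T$ and arbitrarily small time scales. Hence infinitely many pieces visit $F$. By Lemma \ref{01}, almost surely infinitely many pieces contain a point of $F$ whose descent includes a cell staying in $I$ during $J$. Each such point is an ancestor of the point of that cell with date $\min J$. Since an ancestral line meets only finitely many pieces, infinitely many cells stay in $I$ during $J$.

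Take the union over rational $s$. Almost surely on $\{T<\infty\}$, the multiset $\X(T+t')$ has infinitely many elements in $I$ for all $t'\in(t-h/4,t+h/4)$.

For fixed $I$, countably many of these intervals cover the set of all $t$ to which Proposition \ref{seed} applies. Let $I$ run over the intervals with rational endpoints. Almost surely on $\{T<\infty\}$, for all $t'>0$,
\[
\{x\in G:\ x^{-\alpha}<v_+t'\}\subset\A(T+t').
\]
If $v_+=\infty$, this finishes the proof. If $v_+<\infty$, then $\zeta$ has a nonzero drift, so $G=(0,\infty)$. The boundary point then belongs to $\A(T+t')$ as well, because this set is closed. \qed

\section{Proof of Theorem \ref{th2}}

We now consider a growth-fragmentation. If $d\leq0$, then
\[
\kappa(2)\leq\int\big(\e^{2y}+(1-\e^y)^2-1\big)\Lambda_1(\dd y)<0 .
\]
Also $\kappa(q)/q\to d$ as $q\to+\infty$, and $\kappa(q)/|q|\to\infty$ as $q\to-\infty$, because $\Lambda\neq0$. So \eqref{hyp} is equivalent to the positivity of $\kappa$ on $\R$. Under \eqref{hyp}, we have $d>0$, $G=(0,\infty)$, and
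\[
(v_+,v_-)=(|\alpha|d,\infty)\ \text{ if }\alpha<0,\qquad (v_+,v_-)=(\infty,\alpha d)\ \text{ if }\alpha>0 .
\]
Theorem \ref{th1} now gives the criterion, the finiteness of $T$, and (ii). We assume \eqref{hyp} from here on.

If $\alpha<0$ and $\Lambda_1$ is infinite, the initial cell has arbitrarily small daughters at arbitrarily early dates. Then $T=0$, and $\A(0)=\emptyset$ trivially. The next lemma completes the proof of (i), and Propositions \ref{fin} and \ref{inf} complete the proof of (iii).

\begin{lemma}\label{pos}
Suppose that $\alpha>0$ or that $\Lambda_1$ is finite. Then $T>0$ almost surely. On $\{T<\infty\}$, there are points with date strictly less than $T$ and arbitrarily small time scale.
\end{lemma}

\begin{proof}
The infimum $c_r$ of the time scales up to homogeneous time $r$ is positive. This follows from Lemma \ref{finite} if $\alpha>0$, and from the finiteness of the number of cells born by time $r$ if $\Lambda_1$ is finite.

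Suppose that $T<\infty$ and that all points with date less than $T$ have time scale at least $c>0$. This condition is void if $T=0$. Put $r=T/c$. Points at homogeneous time $r$ have date at least $T$. So points at homogeneous time $r+1$ or later have date at least $T+c_{r+1}$. All time scales before date $T+c_{r+1}$ are therefore at least $c_{r+1}$, contradicting the definition of $T$.
\end{proof}

\subsection{Finite division rate}

\begin{prop}\label{fin}
Suppose that $\Lambda_1$ is finite. Let $N(x)$ be the number of cells whose size lies in $[x,\e x]$ at some date $t\leq T$. Then $\sup_{x>0}\E[N(x)]<\infty$. In particular, $\A(T)=\emptyset$ almost surely on $\{T<\infty\}$.
\end{prop}

\begin{proof}
Let $\V_n$ be the set of points at the integer homogeneous time $n$, which we call \emph{vertices}. They form a Galton--Watson tree with finite mean $\e^{\kappa(0)}$. For $\bu\in\V_n$, write $\chi_\bu,w_\bu,t_\bu$ for its size, time scale and date, and $\bu_0,\ldots,\bu_n=\bu$ for its ancestors. Let $T_\bu$ be the time $T$ of its descent, and set
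\[
T^\bu=\min\{T_{\bu'}:\ \bu'\in\V_n,\ \bu'\neq\bu\},\qquad\min\emptyset=\infty .
\]
Then $T=T_\bu\wedge T^\bu$. The rescaled descent of $\bu$ is independent of $T^\bu$ and of the past up to time $n$. Given a constant $c>1/v_-$, say that $\bu$ is
\begin{itemize}
\item \emph{leading} if $T^\bu>t_\bu+c\,w_\bu$;
\item \emph{recent} if $t_\bu-t_{\bu_i}\leq c\,w_{\bu_i}$ for all $1\leq i\leq n$.
\end{itemize}

\medskip
\emph{Step 1. For each $c>1/v_-$, the expected number of leading vertices with $\log\chi_\bu\in[z,z+1]$ is bounded uniformly in $z$.}

By Theorem \ref{th1}, $\pr(T\leq c)>0$. Since $\V_1$ is finite, there is $\theta>0$ such that the event
\[
\{T\leq c,\ \text{and }t_\bu\geq\theta\text{ for all }\bu\in\V_1\}
\]
has probability $p>0$. Call a leading vertex \emph{decisive} if its rescaled descent belongs to this event. By independence, the expected number of decisive vertices in the given range of sizes is $p$ times the expected number of leading ones.

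A decisive vertex satisfies $T=T_\bu\leq t_\bu+cw_\bu<T^\bu$. If $\bu$ and $\bu'$ were decisive and neither were an ancestor of the other, we would get $T_\bu<T^\bu\leq T_{\bu'}$, and likewise $T_{\bu'}<T_\bu$. So the decisive vertices lie on a single line.

In the given range of sizes, time scales lie in an interval $[\underline w,\e^{|\alpha|}\underline w]$. The dates of the decisive vertices in that range therefore lie in $[T-c\e^{|\alpha|}\underline w,T]$, and they differ pairwise by at least $\theta\underline w$. Hence there are at most $1+c\e^{|\alpha|}/\theta$ of them, which proves the claim.

\medskip
\emph{Step 2. For some $c>1/v_-$, the expected total number of recent vertices is finite.}

Suppose first that $v_-=\infty$. Choose $c>0$ so small that $\rho:=\E[\#\{\bu\in\V_1:t_\bu\leq c\}]<1$. A recent vertex of $\V_n$ satisfies $t_{\bu_{i+1}}-t_{\bu_i}\leq cw_{\bu_i}$ for $1\leq i<n$. So the expected number of such vertices is at most $\e^{\kappa(0)}\rho^{n-1}$ for $n\geq1$.

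Suppose now that $v_-<\infty$, so that $\alpha>0$. Along each line, $\log w+v_-r$ is non-decreasing in the homogeneous time $r$. It increases strictly at each division, whichever of the two cells is followed. As $\theta\downarrow0$, we therefore have
\[
\rho:=\E[\#\{\bu\in\V_1:\ \log w_\bu<\theta-v_-\}]\ \downarrow\ \E[\#\{\bu\in\V_1:\ \log w_\bu=-v_-\}]\leq\e^{-\Lambda_1((-\infty,0))}<1 .
\]
Fix $\theta>0$ with $\rho<1$. Then fix an integer $l\geq2$ and a constant $c$ such that
\[
\frac1{v_-}<c<\int_0^1\e^{-v_-r}\dd r+\e^\theta\int_1^l\e^{-v_-r}\dd r .
\]
Let $\bu\in\V_n$ and $1\leq i\leq n-l$. If $\log(w_{\bu_{i+1}}/w_{\bu_i})\geq\theta-v_-$, then $(t_\bu-t_{\bu_i})/w_{\bu_i}$ is at least the right side above, and $\bu$ is not recent. So for $n\geq l$, the expected number of recent vertices in $\V_n$ is at most $\e^{l\kappa(0)}\rho^{n-l}$. In both cases the bounds are summable. We fix such a $c$.

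\medskip
\emph{Step 3. Every vertex $\bu$ with $t_\bu\leq T$ is recent in the descent of some leading vertex.}

If $\bu$ is recent, take the root, which is leading. Otherwise, let $i$ be the largest index such that $t_\bu-t_{\bu_i}>cw_{\bu_i}$. Then $\bu$ is recent in the descent of $\bu_i$. Moreover $T^{\bu_i}\geq T\geq t_\bu>t_{\bu_i}+cw_{\bu_i}$, so $\bu_i$ is leading.

\medskip
\emph{Step 4. Conclusion.}

For $\bu\in\V_n$ and $j\in\mathbb Z$, let $Y_\bu(j)$ be the number of cells in the descent of $\bu$ whose log-size lies in $[j-1,j+1]$ at some homogeneous time in $[n,n+1)$.

The range of $\xi$ during one unit of time is covered by $1+R$ intervals of length $2$, where $R$ counts the successive displacements of size greater than $1$. The times between these displacements are i.i.d.\ and positive, so $\E[R]<\infty$. Each of the covering intervals meets at most five of the intervals $[j-1,j+1]$. The expected number of cells born in one unit of time is finite. Thus $\sum_jY_\bu(j)$ has conditional expectation bounded by a constant, given the past up to time $n$. By Step 2,
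\[
g(j):=\E\Big[\sum_{\bu\text{ recent}}Y_\bu(j)\Big]\qquad\text{satisfies}\qquad\sum_{j\in\mathbb Z}g(j)<\infty .
\]
A point with date at most $T$ has a last ancestral vertex, to which Step 3 applies. If $\log\chi_\bu\in[\log x-j,\log x-j+1]$, dividing sizes by $\chi_\bu$ maps $[x,\e x]$ into $[\e^{j-1},\e^{j+1}]$. Whether $\bu$ is leading is independent of its rescaled descent. Hence
\[
\E[N(x)]\leq\sum_{j\in\mathbb Z}g(j)\ \E\big[\#\{\bu\text{ leading}:\ \log\chi_\bu\in[\log x-j,\log x-j+1]\}\big].
\]
By Step 1, this is bounded uniformly in $x$.
\end{proof}

\subsection{Infinite division rate and positive index}

Here the large cells which lead to the explosion shed infinitely many fragments of moderate size on their way. The divergence argument below is in the spirit of Jeulin's lemma \cite{J}.

\begin{prop}\label{inf}
Suppose that $\alpha>0$ and that $\Lambda_1$ is infinite. Then $\A(T)=(0,\infty)$ almost surely on $\{T<\infty\}$.
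\end{prop}

\begin{proof}
Fix an open interval $I$ and $[a,a']\subset I$, with $0<a<a'$. Let $B$ be the number of births at dates strictly less than $T$ whose newborn cell has size in $(a,a')$. We first show that $B=\infty$ almost surely on $\{T<\infty\}$.

As in \cite{BS}, truncate the system by deleting every cell born from a jump $y\geq-\veps$, together with its descendants. Each cell belongs to the truncated system for all small enough $\veps$. Fix $M>1$, and let $\tau$ be the first date at which a cell of the truncated system has size at least $M$. Up to $\tau$, division rates are bounded, so the truncated system is a finite Markovian particle system indexed by dates. Denote it by $\X^{(\veps)}$. Its generator maps $\sum_xf(x)$ to $\sum_xx^\alpha\mathcal Lf(x)$, where
\begin{align*}
\mathcal Lf(x)={}&-kf(x)+\tfrac12\sigma^2\big(x^2f''(x)+xf'(x)\big)+bxf'(x)\\
&+\int\big(f(x\e^y)-f(x)+(1-\e^y)xf'(x)\big)\Lambda(\dd y)+\int_{y<-\veps}f\big(x(1-\e^y)\big)\Lambda_1(\dd y).
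\end{align*}

\medskip
\emph{Step 1. Crossing a range of sizes takes time.}

For $z>0$ and $t\leq\tau$, let
\[
L_z(t)=\int_0^t\sum_{x\in\X^{(\veps)}(s)}x^\alpha\mathbf 1_{\{za<x<za'\}}\,\dd s .
\]
We claim that there is $C_1$, independent of $\veps$, $M$ and $z$, such that if $1\leq za$ and $za'\leq M$, then
\begin{equation}\label{cross}
\pr(\tau<\infty,\ L_z(\tau)<\theta)\leq C_1\theta\qquad\text{for all }\theta>0 .
\end{equation}
Take $f(x)=((x-a)^+)^3$. Then $\mathcal Lf=0$ on $(0,a]$. On $(a,a')$, both integrands in $\mathcal Lf$ are bounded in absolute value by a constant times $(1-\e^y)^2$; note that the second one vanishes unless $1-\e^y>a/a'$. So $\mathcal Lf\leq C_2$ on $(a,a')$, uniformly in $\veps$.

The operator $\mathcal L$ commutes with dilations. Let $\tau_z\leq\tau$ be the first date at which a cell of the truncated system reaches size $za'$. The process
\[
\sum_{x\in\X^{(\veps)}(t)}f(x/z)-C_2L_z(t),
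\]
stopped at $\tau_z$, is a local supermartingale started from $0$. Stop it also when $L_z$ reaches $\theta$. It is then bounded from below, so the stopped sum has expectation at most $C_2\theta$. At date $\tau_z$, the sum is at least $(a'-a)^3$. This gives \eqref{cross} with $C_1=C_2/(a'-a)^3$.

\medskip
\emph{Step 2. Counting births.}

Let $B^{(\veps)}(t)$ count the births with size in $(a,a')$ in the truncated system, up to date $t$. By Fubini's theorem, its compensator up to $\tau$ is
\[
D(t)=\int_{y<-\veps}L_{z(y)}(t)\,\Lambda_1(\dd y),\qquad z(y)=\frac1{1-\e^y}.
\]
Fix an integer $m\geq1$, and let $E_\veps=\{\tau<\infty,\ B^{(\veps)}(\tau)<m\}$. Stopping at the $m$-th birth gives $\E[D(\tau);E_\veps]\leq m$.

Let $Y_M=\{y:\ a'/M\leq1-\e^y\leq a\}$, and take $\veps$ so small that $Y_M\subset(-\infty,-\veps)$. For $y\in Y_M$, apply \eqref{cross} with $\theta=\pr(E_\veps)/(2C_1)$:
\[
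\E[L_{z(y)}(\tau);E_\veps]\geq\theta\big(\pr(E_\veps)-C_1\theta\big)=\frac{\pr(E_\veps)^2}{4C_1}.
\]
Therefore $\pr(E_\veps)^2\,\Lambda_1(Y_M)\leq4C_1m$.

On $\{T<\infty\}$, Lemma \ref{pos} provides a cell whose size exceeds $M$ strictly before $T$. It belongs to the truncated system for small $\veps$. So on $\{T<\infty,B<m\}$, the event $E_\veps$ holds for all small $\veps$. Fatou's lemma gives
\[
\pr(T<\infty,\ B<m)^2\,\Lambda_1(Y_M)\leq4C_1m .
\]
As $\Lambda_1$ is infinite, $\Lambda_1(Y_M)\to\infty$ when $M\to\infty$. Hence $B=\infty$ almost surely on $\{T<\infty\}$.

\medskip
\emph{Step 3. The fragments are still there at date $T$.}

List the cells counted by $B$ in order of birth date, breaking ties by a fixed order on labels. By Lemma \ref{finite}, only finitely many of them are born before any date $t<T$. So on $\{T<\infty\}$, their birth dates increase to $T$.

Consider any given cell. The other members of its descent are born strictly after it. By Lemma \ref{pos}, the time $T$ of its descent is also strictly later than its birth. Thus the event that this cell is the $j$-th in the list does not depend on its evolution after birth. Summing over cells and using \eqref{stay}, we see that the $j$-th cell exists and fails to stay in $I$ for a duration $h$ with probability at most $\phi_{[a,a'],I}(h)$.

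By Fatou's lemma, the same bound holds for the probability that the list is infinite and all but finitely many of its members fail. Outside this event, and on $\{T<\infty\}$, infinitely many cells born between $T-h$ and $T$ stay in $I$ for a duration $h$. They all contribute to $\X(T)\cap I$. Letting $h\to0$, and then letting $I$ run over the intervals with rational endpoints, proves the proposition.
\end{proof}

This completes the proof of Theorem \ref{th2}.

\end{document}
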